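# Intersections of iterated ultrapowers: a general Bukovský–Dehornoy theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a set-sized directed system of ultrapowers of $V$ in which each model can define the part of the system above it. We prove that the intersection of the models is a symmetric extension of their direct limit. For linear iterations by arbitrary extenders, we determine exactly when it is a generic extension. We prove the Bukovský–Dehornoy theorem for all generalized Prikry forcings, answering a question of Fuchs. For Radin forcing, the intersection is a generic extension as long as $o(\nu)<\nu^{++}$ for all $\nu$, but it can fail the axiom of choice when $o(\kappa)=\kappa^{++}$.

## 1. Introduction

Bukovský [2] and Dehornoy [3] proved that the intersection of the finite iterates of $V$ by a normal measure is the Prikry extension of the $\omega$-th iterate by the critical sequence. The strongest generalizations known to me are the following.

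* Dehornoy analysed all limit stages of the iteration of one measure and found that choice can fail in the intersection [3]. He also treated Magidor forcing [4]. Henney-Turner and Schlicht have announced work on several measurable cardinals [13].
* Fuchs and Hamkins [7] proved the intersection theorem for Boolean ultrapowers that have a *simple skeleton*, a condition that includes a smallness requirement. Fuchs [6] verified it for Prikry forcing, Magidor forcing and *short* generalized Prikry forcing. He asked what happens for generalized Prikry forcing without a skeleton.
* Hayut [12] proved the theorem for further forcings, including Radin forcing with $o(\kappa)<\kappa^+$, and showed that it fails when $o(\kappa)=\kappa^+$. He also observed that, for $\omega$-iterations, every ZFC model between the limit and the intersection is a generic extension of the limit.

We work in ZFC. Extenders are sets, but may be long. A *system* is a commuting family $\langle M_d,\pi_{de}:d\le e\in D\rangle$ such that $D$ is a directed set with least element $0$, $M_0=V$, each $\pi_{de}$ is the ultrapower by an extender of $M_d$, and the direct limit $M$ is well-founded. All models are transitive. Write
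$$j_d=\pi_{0d},\qquad \pi_d:M_d\to M,\qquad j=\pi_0,\qquad I=\bigcap_{d\in D}M_d .$$
The system is *internal* if, for each $d$, the part above $d$ is definable with parameters over $M_d$, up to reindexing.

**Theorem A.** *For every internal system, $I$ is a symmetric extension of $M$. Every set of ordinals in $I$ is set-generic over $M$, and $I$ is a generic extension of $M$ if and only if $I\models\mathrm{AC}$.*

**Theorem B.** *Consider an internal system indexed by a limit ordinal $\lambda$, with nontrivial successor steps and direct limits at limit stages.*

1. *If $M_\xi\models\operatorname{cf}(\lambda)>\omega$ for some $\xi<\lambda$, then $I=M$.*
2. *Otherwise, $I\models\mathrm{AC}$ if and only if $\lambda=\xi+\omega$ for some $\xi$ such that every $\pi_{\xi+n,\xi+n+1}$ is the ultrapower by a single ultrafilter.*

In particular, the intersection of the finite iterates of an extender is a generic extension of the limit exactly when the extender is equivalent to an ultrafilter.

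**Theorem C.** *Let $\mathbb P$ be any generalized Prikry forcing, $\mathbb B$ its completion, and $U$ the canonical ultrafilter on $\mathbb B$. Then*
$$V^{\mathbb B}/U=\bigcap\{M_A: A\subseteq\mathbb P\text{ is a maximal antichain}\}.$$

Here $M_A$ is the ultrapower by $\{X\subseteq A:\bigvee X\in U\}$. This answers Fuchs's question and shows that a skeleton is not necessary.

Next let $\vec U=\langle U(\nu,\alpha):\nu\le\kappa,\ \alpha<o(\nu)\rangle$ be a coherent sequence of normal measures. Its *Radin system* consists of the finite iterates of $V$ by $\vec U$ in which each measure is taken on the image of $\kappa$ or of an earlier seed (see §4). The seeds determine a Radin-generic filter $G\in I$ over $M$.

**Theorem D.** *Consider the Radin system of $\vec U$.*

1. *Suppose $\operatorname{cf}(o(\nu))\le\nu^+$ for all $\nu\le\kappa$. Then $I$ is a generic extension of $M$ by an explicit forcing. If also $o(\kappa)\ge\kappa^+$, this forcing collapses a cardinal, so $I\ne M[G]$.*
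2. *Suppose that GCH holds, that $o(\kappa)=\kappa^{++}$, and that*

   $(*)$ *for every $Z\subseteq\kappa^{++}\times\kappa$ there is $\alpha<\kappa^{++}$ of cofinality $\kappa^+$ with $Z\cap(\alpha\times\kappa)\in\operatorname{Ult}(V,U(\kappa,\alpha))$.*

   *Then AC fails in $I$. These hypotheses hold in the canonical inner model for $o(\kappa)=\kappa^{++}$.*

*Consequently, the existence of a Radin system whose intersection fails AC is equiconsistent with a cardinal $\kappa$ of Mitchell order $\kappa^{++}$.*

I do not know whether $(*)$ can be dropped.

We use the following known facts. An inner model may be given by a predicate for which Separation and Replacement hold.

* **(F1)** (Bukovský [1]; see [5].) Let $M\subseteq N$ be models of ZFC with the same ordinals, and let $\delta$ be an infinite cardinal of $M$. Suppose that for every $f:\lambda\to\mathrm{Ord}$ in $N$ there is $F\in M$ with $f(\alpha)\in F(\alpha)$ and $|F(\alpha)|^M\le\delta$ for all $\alpha$. Then $N$ is a set-generic extension of $M$.
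* **(F2)** (Grigorieff [10]; Usuba [17, §4].) If $M\subseteq N$ are models of ZF and some generic extension of $N$ is a generic extension of $M$, then $N$ is a symmetric extension of $M$.
* **(F3)** ([14, Ch. 15].) Every ZFC model between a ZFC model $M$ and a generic extension $M[K]$ is a generic extension of $M$. This includes $M[z]$ for every set of ordinals $z\in M[K]$.
* **(F4)** (Vopěnka–Balcar [14, 13.28].) Two transitive models of ZF with the same sets of ordinals are equal if one of them satisfies AC.

## 2. Proof of Theorem A

Fix an infinite cardinal $\theta\ge|D|$ such that $M_d=\{j_d(f)(\xi):f\in V,\ \xi<j_d(\theta)\}$ for every $d$. Each element of $M$ then lies in $j(S)$ for some $S$ of size $\theta$. Taking unions gives:

$$\text{if } Z\subseteq M,\ \mu\ge\theta\text{ and }|Z|\le\mu,\text{ then }Z\subseteq j(S)\text{ for some }S\text{ of size }\mu. \tag{1}$$

Call a subclass of $I$ *invariant* if it is definable with parameters over every $M_d$. Both $I$ and $M$ are invariant, since any tail of the system determines them. If $R$ is invariant, then $R\cap V_\alpha\in I$ for all $\alpha$. Thus $I$ is almost universal. It is also transitive and closed under the Gödel operations, so $I\models\mathrm{ZF}$. Classes definable over $(I;\in,M)$ are invariant, so Separation and Replacement hold with a predicate for $M$.

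**Lemma 2.1.** *There are $X\in I$ and an invariant partial surjection from $M\times X$ onto $I$.*

*Proof.* Call $(m,x)$ *good* if $x\in I$, $m\in M$ is an injection with domain $j(\theta)$, and $\pi_d(x)\in\operatorname{ran}(m)$ for all sufficiently large $d$. By (1), every $x\in I$ occurs in a good pair. For good pairs put
$$(m,x)\sim(m',x')\iff m^{-1}(\pi_d(x))=m'^{-1}(\pi_d(x'))\text{ for all sufficiently large }d.$$
This equivalence relation is invariant, because any tail of the system determines it. It has at most $|j(\theta)|^{|D|}$ classes, so some $X=V_\alpha\cap I$ meets every class.

Send $(m,p)\in M\times X$ to $x$ when $(m,x)\sim p$. There is at most one such $x$, since each $\pi_d$ is injective. This map is invariant and onto $I$. ∎

Let $H\subseteq\operatorname{Col}(\omega,X)$ be generic over $V$. By the lemma, every set in $I$ is well-orderable in $I[H]$. Every set in $I[H]$ is the image of a set of names in $I$, so $I[H]\models\mathrm{ZFC}$.

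We verify the hypothesis of (F1) for $M\subseteq I[H]$, adapting the covering argument of [12]. Put $\mu=\theta+|X|$, computed in $V$. Let $\dot f\in I$ name a function from $\lambda$ to the ordinals. For a condition $p$, let
$$f_p=\{(\alpha,\beta):p\Vdash\dot f(\check\alpha)=\check\beta\}\in I .$$
By internality, $f_{p,d}=\pi_d^{-1}[f_p]$ is a function in $M_d$. Moreover, $f_p\subseteq\bigcup_d\pi_d(f_{p,d})$. By (1), there is a set $S$ of at most $\mu$ functions with $\pi_d(f_{p,d})\in j(S)$ for all $p$ and $d$. Then
$$F(\alpha)=\{h(\alpha):h\in j(S),\ \alpha\in\operatorname{dom}h\}$$
defines a function in $M$ that covers $\dot f^H$, with $|F(\alpha)|^M\le j(\mu)$.

Hence $I[H]$ is a generic extension of $M$. Theorem A follows from (F2) and (F3). ∎

## 3. Proof of Theorem B

**Part 1** is a pressing-down argument of the kind used by Dehornoy. Working in $M_\xi$, assume $\operatorname{cf}(\lambda)>\omega$. Let $z\in I$ be a set of ordinals, and put $z_\eta=\pi_\eta^{-1}[z]\in M_\eta$. For limit $\zeta$, the set $z_\zeta$ has a preimage at some stage $\eta<\zeta$, and that preimage must be $z_\eta$. Press down along a club of order type $\operatorname{cf}(\lambda)$. We get one $\eta$ with $\pi_{\eta\zeta}(z_\eta)=z_\zeta$ for cofinally many $\zeta$. Then $z=\pi_\eta(z_\eta)\in M$. By (F4), $I=M$.

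For **Part 2**, call an embedding *principal* if it is the ultrapower by a single ultrafilter. First let $\lambda=\omega$.

*Almost all steps are principal.* Here the classical argument applies. Passing to a tail, assume all steps are principal. Let $a_n$ be the least ordinal that generates $M_{n+1}$ over $\operatorname{ran}\pi_{n,n+1}$, and let $s=\langle\pi_{n+1}(a_n):n<\omega\rangle$. Each $M_n$ defines a tail of $s$, so $s\in I$.

Given a set of ordinals $z\in I$, choose $f_n$ with $j(f_n)(s\restriction n)=\pi_n(\pi_n^{-1}[z])$. An ordinal belongs to $z$ exactly when it belongs to almost all of these sets. Since $\langle j(f_n):n<\omega\rangle\in M$, we get $z\in M[s]$. By Theorem A and (F4), $I=M[s]\models\mathrm{AC}$.

*Infinitely many steps are not principal.* Suppose $I\models\mathrm{AC}$. With $\theta$ as in §2, take $w:\mu\times\omega\to j(\theta)$ in $I$ whose rows list all $\omega$-sequences from $j(\theta)$ that lie in $I$. Put $w_n=\pi_n^{-1}[w]\in M_n$ and
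$$H_n=\{\pi_{n,n+1}(f)(w_{n+1}):f\in M_n\}\prec M_{n+1}.$$
If $\pi_{n,n+1}$ is not principal, then $H_n\ne M_{n+1}$, so $H_n$ omits an ordinal below $j_{n+1}(\theta)$. Let $\xi_n$ be the least such ordinal. For the other $n$, let $\xi_n=0$.

Each $M_n$ defines a tail of $x=\langle\pi_{n+1}(\xi_n):n<\omega\rangle$ from $w$. Hence $x\in I$, say $x=w(\alpha,\cdot)$. Choose a nonprincipal step $n$ so late that $\alpha=\pi_n(\bar\alpha)$ for some $\bar\alpha$. Then
$$\xi_n=w_{n+1}(\pi_{n,n+1}(\bar\alpha),n)\in H_n,$$
a contradiction.

This settles every length $\xi+\omega$. It remains to treat a limit of limit ordinals $\lambda$ that has cofinality $\omega$ in every $M_\xi$. Choose $\eta_0$ minimizing $\pi_{\eta_0}(\lambda)$. Then all the maps $\pi_{\eta_0\eta}$ fix $\lambda$. Take a cofinal $c:\omega\to\lambda$ in $M_{\eta_0}$, and put
$$\eta_{n+1}=\max\{\eta_n+1,\ \pi_{\eta_0\eta_n}(c)(n)\}.$$
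This sequence is cofinal in $\lambda$, and $M_{\eta_n}$ computes its tail from $\pi_{\eta_0\eta_n}(c)$. So the $M_{\eta_n}$ form an internal $\omega$-system over $M_{\eta_0}$ with intersection $I$. Infinitely many of its steps have infinite length.

It therefore suffices to show that $\pi_{\eta\zeta}$ is not principal when $\zeta\ge\eta+\omega$. If it were, then $M_\zeta$, and hence $M_{\eta+\omega}$, would contain every $\omega$-sequence of ordinals in $M_\eta$. But $M_\eta$ has such a sequence whose $n$-th term lies outside $\operatorname{ran}\pi_{\eta+n,\eta+\omega}$ for every $n$. That sequence cannot belong to the direct limit $M_{\eta+\omega}$. ∎

## 4. Systems generated by stems

### Schemes

A *scheme* consists of the following data:

* a set of *points*;
* a set $Y\ni\emptyset$ of finite sets of points, called *stems*;
* for each $y\in Y$, a set of countably complete ultrafilters on sets of points, called the *moves* at $y$;
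* for each move $W$ at $y$, a set $P_{y,W}\in W$ of points $p\notin y$ with $y\cup\{p\}\in Y$.

Making the move $W$ at $y$ means passing to the ultrapower $M_W$, the image of the scheme, and the stem $j_W(y)\cup\{[\mathrm{id}]_W\}$. A *path* is a finite sequence of moves, each made in the model reached so far. It ends at a *position* $d=(M_d,j_d,y_d)$, consisting of the final model, embedding and stem. Note that $M_d=\{j_d(f)(y_d):f\in V\}$.

We require *confluence*: for distinct moves $W,W'$ at a stem, there are specified two-step paths, beginning with $W$ and $W'$ respectively, that end at the same position. Exchanging these inside a path is a *swap*.

**Lemma 4.1.** *Fix a starting stem.*

*(a) Given a move $W$ and a path $Q$, some extension of $Q$ by at most one move can be changed by swaps into a path beginning with $W$. Hence any two paths have extensions related by swaps.*

*(b) The positions, ordered by reachability, form an internal system.*

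*Proof.* The first claim of (a) follows from confluence by induction on the length of $Q$. Iterating it gives the second.

For (b), we first check that $\pi_{de}$ does not depend on the path from $d$ to $e$. Two ultrapower embeddings with the same target agree on the ordinals (see [9]). Indeed, the least ordinal at which any such pair disagrees would be definable, so both embeddings would send it to the same ordinal. Apply this in $M_d$. The two embeddings also agree on $\operatorname{ran}j_d$, so they are equal.

Directedness follows from (a). The model $M_d$ obtains the positions above $d$ by starting its own scheme at $y_d$, which gives internality.

Well-foundedness is Gaifman's argument. Let $\alpha$ be least such that, for some scheme and stem, the limit is ill-founded below the image of $\alpha$. That limit is ill-founded below $\pi_d(\beta)$ for some $d$ and $\beta<j_d(\alpha)$. This contradicts the minimality of $j_d(\alpha)$ in $M_d$. ∎

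Write $j^y:V\to M^y$ and $I^y$ for the limit embedding and the intersection of the system started at $y$. We omit the superscript when $y=\emptyset$. At every position $d$ of this system,
$$\pi_d=(j^{y_d})^{M_d}\quad\text{and}\quad I^y=(I^{y_d})^{M_d}.\tag{2}$$

### The forcing of a scheme

Call $O\subseteq Y$ *open* if, for every $y\in O$ and every move $W$ at $y$, we have $y\cup\{p\}\in O$ for $W$-almost all $p$. Let $\mathbb O$ be the poset of nonempty open sets under inclusion. Put
$$\mathcal F=\{S\in M: S\subseteq j(Y)\text{ and }\pi_d(y_d)\in S\text{ for all sufficiently large }d\}.$$
Any tail of the system determines $\mathcal F$, so $\mathcal F\in I$.

**Lemma 4.2.** *$\mathcal F\cap j(\mathbb O)$ is generic over $M$ and generates $\mathcal F$.*

*Proof.* Open sets are closed under finite intersections. If $y_d\in O\in j_d(\mathbb O)$, then $\pi_d(O)\in\mathcal F$.

For $S\subseteq Y$, let $S^\circ$ be the set of $y$ such that every position $e$ reachable from $y$ has $y_e\in j_e(S)$. By Łoś's theorem, $S^\circ$ is an open subset of $S$. If $S\in\mathcal F$, then for large $d$ we have $S=\pi_d(\bar S)$ with $y_d\in\bar S^\circ$. Thus $S^\circ\in\mathcal F$.

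Now let $\mathcal E\in M_d$ be dense in $j_d(\mathbb O)$. Then $(j_d(Y)\setminus\bigcup\mathcal E)^\circ$ is empty. So there are $e\ge d$ and $O\in\pi_{de}(\mathcal E)$ with $y_e\in O$. Hence $\mathcal F$ meets $\pi_d(\mathcal E)$. ∎

### Representing elements of the intersection

Let $T^y$ be the tree of finite sequences $t=\langle(W_0,p_0),\dots,(W_{n-1},p_{n-1})\rangle$, where $W_k$ is a move at $y_k=y\cup\{p_0,\dots,p_{k-1}\}$ and $p_k\in P_{y_k,W_k}$. Put $y(t)=y_n$ and $T=T^\emptyset$. A path $Q$ from $y(t)$ to a position $d$ determines a node $t^\frown Q$ of $j_d(T^y)$, formed from the images of $t$, of the moves, and of their seeds.

A function $F$ on $T^y$ is *harmonic* if
$$F(t)=[p\mapsto F(t^\frown(W,p))]_W$$
for every node $t$ and every move $W$ at $y(t)$. Induction on $Q$ then gives $j_d(F)(t^\frown Q)=F(t)$.

The *trace* of $F$ on a set $\Lambda$ is the function $f(t)=\{x\in\Lambda:j^{y(t)}(x)\in F(t)\}$. By (2),
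$$j_d(f)(t^\frown Q)=j_d(\Lambda)\cap\pi_d^{-1}[F(t)].\tag{3}$$

**Lemma 4.3.** *Every $z\in I^y$ is the value at the root of a harmonic function on $T^y$.*

*Proof.* Set $F(\emptyset)=z$ and define $F$ recursively, keeping $F(t)\in I^{y(t)}$. Let $W$ be a move at $y(t)$. By (2) and Łoś's theorem, $F(t)=[h]_W$ for some $h$ with $h(p)\in I^{y(t)\cup\{p\}}$ for all $p\in P_{y(t),W}$. Put $F(t^\frown(W,p))=h(p)$. ∎

The next criterion takes the place of a skeleton. It puts no bound on the size of the system.

**Theorem 4.4.** *Suppose that*

*(i) for each stem $y$, the sets $P_{y,W}$ are pairwise disjoint;*

*(ii) there is an assignment $y\mapsto{\prec_y}$ of linear orders to stems such that every position $d$ is reached from $\emptyset$ by a path that adds the points of $y_d$ in the order $j_d(\prec)_{y_d}$.*

*Then $I=M[\mathcal F]$.*

*Proof.* List a stem in its assigned order and recover the moves using (i). This defines a partial function $\rho:Y\to T$. By (ii), $j_d(\rho)(y_d)$ is always the node of a path ending at $d$.

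Let $z\in I$ be a set of ordinals, say $z\subseteq j(\Lambda)$. Take a harmonic $F$ with $F(\emptyset)=z$, let $f$ be its trace on $\Lambda$, and put $m=j(f\circ\rho)\in M$. By (3),
$$m(\pi_d(y_d))=\pi_d(\pi_d^{-1}[z])\quad\text{for all }d.$$
The right side agrees with $z$ on $\operatorname{ran}\pi_d$. Therefore
$$z=\{\beta:\{y:\beta\in m(y)\}\in\mathcal F\}\in M[\mathcal F].$$
Since $M[\mathcal F]\subseteq I$, (F4) finishes the proof. ∎

### The two basic schemes

We use the standard commutation of ultrapowers.

**Lemma 4.5.** *Let $W,W'$ be normal measures on $\nu\ge\nu'$, with $W'\in M_W$. Put $i=j_W$ and $i'=j_{W'}$. Applying $W$ and then $W'$ gives the same model and embedding as applying $W'$ and then $i'(W)$. In both orders, the final images of the seeds are $\nu'$ and $i'(\nu)$.*

*Proof.* Since $M_W$ is closed under $\nu'$-sequences, its ultrapower map by $W'$ is $i'\restriction M_W$. By elementarity, $i'\circ i=i'(i)\circ i'$, and $i'(i)$ has critical point $i'(\nu)>\nu'$. ∎

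**Generalized Prikry forcing.** Let $\langle\kappa_a:a<\gamma\rangle$ be measurable cardinals with $\bar\kappa_a:=\sup_{b<a}\kappa_b<\kappa_a$. Fix normal measures $U_a$ on $\kappa_a$ and numbers $1\le\eta_a\le\omega$. Call $B_a=[\bar\kappa_a,\kappa_a)$ the *block* with index $a$.

A stem is a finite $y\subseteq\bigcup_a B_a$ with $|y\cap B_a|\le\eta_a$ for all $a$. The index $a$ is *free* at $y$ if this inequality is strict. The moves at $y$ are the $U_a$ with $a$ free, and $P_{y,U_a}$ is the part of $B_a$ above $y\cap B_a$.

A condition is a pair $(s,R)$, where $s$ is a stem and $R(a)\in U_a$ is a subset of $P_{s,U_a}$ for each free $a$. Extensions add stem points from the sets $R(a)$ and shrink these sets.

**Radin forcing.** Coherence of $\vec U$ means that the ultrapower by $U(\nu,\alpha)$ has exactly the measures $U(\nu,\beta)$, $\beta<\alpha$, on its sequence at $\nu$.

The stems are the finite subsets of $\kappa$. The moves at $y$ are the $U(w,\alpha)$ with $w\in y\cup\{\kappa\}$ and $\alpha<o(w)$. The associated set $P_{y,W}$ is the part of $w$ above $y\cap w$. The positions reached from $\emptyset$ form the Radin system.

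A condition is a stem $s$ together with sets $A_w$, for $w\in s\cup\{\kappa\}$. Here $A_w\subseteq w$ lies above $s\cap w$, belongs to every $U(w,\alpha)$, and is empty if $o(w)=0$. An extension takes its new stem points and its own sets from $\bigcup_w A_w$.

Both schemes are confluent by Lemma 4.5. In either forcing $\mathbb P$, let $[p]$ be the set of stems of extensions of $p$.

**Lemma 4.6.** *The map $p\mapsto[p]$ is a dense embedding of $\mathbb P$ into $\mathbb O$. Hence $G=\{p\in j(\mathbb P):[p]\in\mathcal F\}$ is generic over $M$, and $M[G]=M[\mathcal F]$.*

*Proof.* For each move at its stem, a condition can be extended by almost any point. In the Radin case this uses coherence. So $[p]$ is open. Conditions with the same stem are compatible, so $p$ and $q$ are compatible exactly when $[p]\cap[q]\ne\emptyset$.

Let $O$ be open and $s\in O$. For a move $W$ at $s$, let $A_W$ consist of those $\xi\in P_{s,W}$ with the following property: if $r\subseteq\xi$ is finite, $s\cup r\in O$, and $W$ is a move at $s\cup r$, then $s\cup r\cup\{\xi\}\in O$. By normality, $A_W\in W$.

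Let $p$ have stem $s$ and sets $R(a)=A_{U_a}$, respectively $A_w=\bigcup_\alpha A_{U(w,\alpha)}$. Adding new points in increasing order shows that $[p]\subseteq O$. ∎

## 5. Proof of Theorem C

Use the generalized Prikry scheme. Condition (i) of Theorem 4.4 is clear.

After a move $U_a$, a smaller point can be added only by a move with index below $a$. Such a move was already available, since $j_{U_a}$ fixes $a$ and the lower measures. By Lemma 4.5 the two moves can be swapped. Thus every path can be sorted so that its points are added in increasing order. This is condition (ii), so
$$I=M[G].\tag{4}$$

It remains to identify our system with the system of the $M_A$. Put $g_d=\pi_d(y_d)$ and $g=\bigcup_d g_d$. In each block, $g_d$ is an initial segment of $g$. If $(s,R)\in G$, the same is true of $s$, and the remaining points of $g$ lie in the sets $R(a)$. We also have:
$$\text{if }q\in j_d(\mathbb P)\text{ has stem }y_d,\text{ then }\pi_d(q)\in G.\tag{5}$$

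The canonical ultrafilter $U$ is generated by the conditions with empty stem [6]. By (5), it is the pullback under $j$ of the filter that $G$ generates on $j(\mathbb B)$.

For a maximal antichain $A\subseteq\mathbb P$, let $b_A$ be the member of $j(A)\cap G$, and let $s_A$ be its stem. Members of $A$ have distinct stems. So $M_A$ is the collapse of
$$\{j(f)(b_A):f\in V\}=\{j(f)(s_A):f\in V\},$$
while $M_d$ is the collapse of $\{j(f)(g_d):f\in V\}$.

**Lemma 5.1.** *The sets $s_A$ are exactly the sets $g_d$.*

*Proof.* We realize each $g_d$ by induction along a path, starting with the trivial antichain. Suppose $s_A=g_d$, and the next move has an index whose image in $M$ is $j(h)(b_A)$. For each $p=(s,R)\in A$ at which $h(p)$ is free, replace $p$ by its weakest extensions with stems $s\cup\{\xi\}$, for $\xi\in R(h(p))$. The result is a maximal antichain $A'$. Its stem $s_{A'}$ adds to $g_d$ the next point of $g$ in the required block.

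Conversely, let $b_A=(s,R)$. Choose $d$ with $g_d\subseteq s$ and $|g_d|$ maximal. Suppose that $r=s\setminus g_d$ is nonempty. No block meeting $r$ has its index in $\operatorname{ran}\pi_d$, since a move at that index would contradict maximality.

Take a path from $d$ to a position $e$ with $b_A\in\operatorname{ran}\pi_e$. Let $K$ be the finite set of indices in $M_d$ whose images are used on this path. For $a\notin K$ free at $y_d$, put
$$R'(a)=\pi_d^{-1}[R(\pi_d(a))].$$
For all other $a$, put $R'(a)=\emptyset$. Then $R'\in M_d$.

In the first case $R'(a)$ has measure one. To see this, note that if $b\ne a$ and $X\in j_{U_b}(U_a)$, then $j_{U_b}^{-1}[X]\in U_a$. This is trivial for $b>a$. For $b<a$, intersect the $\kappa_b$ many sets representing $X$. Now apply this fact at each step of the path.

By (5), each point of $r$ lies in the value of $\pi_d(R')$ at its block. By elementarity, there is $p\in j_d(A)$ whose stem contains $y_d$ and whose further stem points lie in the sets $R'(a)$.

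The additional points of $\pi_d(p)$ lie in the sets of $b_A$, and in blocks that do not meet $r$. Conversely, the points of $r$ lie in the sets of $\pi_d(p)$: apply (5) to a condition with stem $y_d$ that agrees with $p$ on every block where $p$ adds no point. So $\pi_d(p)$ and $b_A$ are compatible. They are distinct, because $r\neq\emptyset$, and both belong to $j(A)$. This is a contradiction. ∎

Thus $I=\bigcap_A M_A$, and every element of $M$ has the form $j(f)(b_A)$. By the Hamkins–Seabold criterion [11, Theorem 38], the latter fact implies that $j$ is the Boolean ultrapower by $U$ and that $M[G]=V^{\mathbb B}/U$. Together with (4), this proves Theorem C. ∎

## 6. Proof of Theorem D(1)

The moves of the Radin scheme need not concentrate on disjoint sets. We pass to a cofinal family of positions and attach labels that record the moves.

For each $\nu\le\kappa$, fix a cofinal $c(\nu)\subseteq o(\nu)$ of order type at most $\nu^+$. Here *cofinal* means that every $\gamma<o(\nu)$ is less than or equal to some member.

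### The labelled scheme

A *label* is a pair $(\mu,\gamma)$ with $\mu\le\kappa$ and $\gamma<o(\mu)$. A *point* $p$ consists of:

* an ordinal $\nu_p<\kappa$ and a label $\operatorname{lab}(p)$;
* a cofinal set $C_p\subseteq o(\nu_p)$ of order type at most $\nu_p^+$;
* an injection $\ell_p$ from $C_p$ to labels with first coordinate at least $\nu_p$.

There is also a *top* $\top$, with $\nu_\top=\kappa$, $C_\top=c(\kappa)$ and $\ell_\top(\gamma)=(\kappa,\gamma)$. Stems are finite sets of points with distinct ordinals.

At a stem $y$ there is a move $(p,\alpha)$ for each $p\in y\cup\{\top\}$ and $\alpha\in C_p$. Put $\nu=\nu_p$ and $i=j_{U(\nu,\alpha)}$. The move is the ultrafilter derived from $i$ and the following point $q$:
$$\nu_q=\nu,\qquad \operatorname{lab}(q)=i(\ell_p(\alpha)),$$
$$C_q=(C_p\cap\alpha)\ \cup\ \{\gamma\in i(c)(\nu):\gamma\text{ is above all members of }C_p\cap\alpha\},$$
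$$\ell_q(\gamma)=\begin{cases}i(\ell_p(\gamma))&\text{if }\gamma\in C_p\cap\alpha,\\ (\nu,\gamma)&\text{otherwise.}\end{cases}$$
Call the members of $C_p\cap\alpha$ the *inherited* indices of $q$. There are at most $\nu$ of them, so $q$ belongs to the ultrapower and is a point there. This is where the cofinality hypothesis is used.

For $P_{y,W}$, take the points with label $\ell_p(\alpha)$ whose ordinal lies between $\nu_p$ and the preceding ordinal of $y$. These sets are pairwise disjoint, so condition (i) of Theorem 4.4 holds.

**Confluence.** Consider moves $(p',\beta)$ and $(p,\alpha)$, where either $\nu_{p'}<\nu_p$, or $p'=p$ and $\beta<\alpha$. Let $i'$ and $i$ be their embeddings, put $k=i'\circ i=i'(i)\circ i'$, and let $q$ be as above.

After $(p',\beta)$, make the move $(i'(p),i'(\alpha))$. After $(p,\alpha)$, make the move $(i(p'),\beta)$ if $p'\ne p$, and the move $(q,\beta)$ if $p'=p$. By Lemma 4.5, both orders give the embedding $k$.

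In both orders the larger new point is $i'(q)$. The smaller new point has ordinal $\nu_{p'}$ and label $k(\ell_{p'}(\beta))$. Its inherited indices are the $\gamma\in C_{p'}\cap\beta$, with values $k(\ell_{p'}(\gamma))$, and its other indices are determined by $k(c)(\nu_{p'})$. In one order this description uses $C_q\cap\beta=C_p\cap\beta$ when $p'=p$. In the other it uses $\beta<i'(\nu_{p'})\le\operatorname{crit}i'(i)$. So the two positions agree.

### The labelled system has the same intersection

Forgetting the extra data sends a labelled position $d$ to a Radin position $\bar d$ with the same model and embeddings. We show that the positions $\bar d$ are cofinal.

First we claim that the result of any Radin move $U(\nu_p,\gamma)$ at $\bar d$ lies below some $\bar e$. We use induction on the ordinal $o(\nu_p)$, as computed in $M_d$, for all $d$ simultaneously. Make the move $(p,\alpha)$ with $\alpha=\min(C_p\setminus\gamma)$. If $\alpha=\gamma$, we are done. Otherwise the new point has order $\alpha<o(\nu_p)$ and carries the measure $U(\nu_p,\gamma)$. Apply the induction hypothesis to it, and then Lemma 4.5.

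Cofinality now follows from Lemma 4.1(a), by induction on the length of a Radin path. Thus the two systems have the same $M$ and $I$.

### Ordering the points

Fix a path from $\emptyset$, and identify its points with their final images. The *owner* of a label is the point, possibly $\top$, whose ordinal is the label's first coordinate. The owner of a point $x$ is the owner of $\operatorname{lab}(x)$. Let $\operatorname{lo}(u)$ be the least ordinal of a point from which $u$ is reached by taking owners zero or more times.

We claim:
$$\text{if }v\text{ is added before }u\text{ and }\nu_v<\nu_u,\text{ then }\nu_v<\operatorname{lo}(u).\tag{6}$$
Indeed, labels owned by $u$ first appear in $\ell_u$. They are passed only from a point to a new point inserted immediately below it. So every point owned by $u$ is added after $v$ and lies above $v$. Repeating this argument gives (6).

Define $u\prec v$ if $\operatorname{lo}(u)<\operatorname{lo}(v)$, or if these are equal and $\nu_u>\nu_v$. This linear order is defined from the final stem alone.

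Suppose $u$ is added immediately after $v$, but $u\prec v$. By (6), $\nu_u<\nu_v$. Hence $\operatorname{lo}(u)<\operatorname{lo}(v)$, so $v$ does not own $u$. The move adding $u$ is therefore made either at a point below $v$, or at $v$ with an inherited index. In both cases the confluence calculation lets us swap the two moves.

Each such swap reduces the number of $\prec$-inversions, so condition (ii) holds. By Theorem 4.4, $I$ is the generic extension of $M$ by $j(\mathbb O)$, where $\mathbb O$ is the forcing of the labelled scheme.

### The collapse

Suppose $o(\kappa)\ge\kappa^+$. Some labelled position has a point $p$, possibly the top, with $o(\nu_p)=\nu_p^+$ in its model. Use the top if $o(\kappa)=\kappa^+$, and otherwise go above the move $U(\kappa,\kappa^+)$.

Let $p^*$ be the image of $p$ in $M$, and let $v$ be its ordinal. In $M$, the range of $\ell_{p^*}$ has size $v^+$. Each label in this range is the label of a point below $v$ in the set $\bigcup_d\pi_d(y_d)$, since the corresponding move can be made. That set belongs to $I$ and has at most one point at each ordinal. So $I$ collapses $(v^+)^M$. Radin forcing preserves cardinals [8], and hence $I\ne M[G]$. ∎

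## 7. Proof of Theorem D(2)

We construct one set $z\in I$ whose representing functions in the different ultrapowers cannot be chosen coherently. A well-order in $I$ would provide such a choice.

### Sections

We need a description of traces that is preserved under unions. Work with a Radin scheme. A *section* on $T^y$ with coordinates $\Lambda$ is a pair $(f,\approx)$, where $f:T^y\to\mathcal P(\Lambda)$, $\approx$ is an equivalence relation on $T^y$, and the following hold.

* **(S1)** For each node $t$, move $W$ at $y(t)$ and $x\in\Lambda$, we have $x\in f(t^\frown(W,p))\iff x\in f(t)$ for $W$-almost all $p$.
* **(S2)** If $t\approx t'$, then $y(t)=y(t')$ and $f(t)=f(t')$. Moreover, for each move $W$, we have $t^\frown(W,p)\approx t'^\frown(W,p)$ for $W$-almost all $p$.
* **(S3)** Let $W,W'$ be moves at $y(t)$ as in Lemma 4.5, and let $v\mapsto W'_v$ represent $W'$ in $M_W$. Then for $W'$-almost all $u$, for $W$-almost all $v$,
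$$t^\frown(W',u)^\frown(W,v)\ \approx\ t^\frown(W,v)^\frown(W'_v,u).$$

By Łoś's theorem, (S3) says that the two nodes produced by a swap are related.

**Lemma 7.1.** *The trace of a harmonic function $F$ is a section, where two nodes are related if they have the same stem and the same $F$-value. Conversely, if $(f,\approx)$ is a section, then*
$$F(t)=\bigcup\{\pi_d[\,j_d(f)(t^\frown Q)\,]:Q\text{ is a path from }y(t)\text{ to a position }d\}\tag{7}$$
*is harmonic, has trace $f$, and satisfies $F(t)\in I^{y(t)}$.*

*Proof.* For a trace, (S1) follows from (3), while (S2) and (S3) follow from harmonicity.

Conversely, put $z_Q=j_d(f)(t^\frown Q)$. By (S1), $z_Q$ is the preimage of $z_{Q'}$ whenever $Q'$ extends $Q$. By (S3) and (S2), swaps do not change $z_Q$. Lemma 4.1(a) now gives $\pi_d^{-1}[F(t)]=z_Q$.

It also shows that the union in (7) may be restricted to extensions of any given $Q$. That restricted union is $j_d(F)(t^\frown Q)\in M_d$. All three assertions follow. ∎

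Write $U_\alpha=U(\kappa,\alpha)$. Let $T_\alpha$ be the tree, started at $\emptyset$, of the sequence obtained by cutting $o(\kappa)$ down to $\alpha$. The next lemma extends a section past one measure. It allows one coordinate $X$ to be arbitrary.

**Lemma 7.2.** *Suppose $o(\kappa)=\alpha+1$, and let $i:V\to N$ be the ultrapower by $U_\alpha$. Let $(f,\approx)$ be a section on $T_\alpha$ with coordinates $\Lambda^-\cup\{X\}$ and $f(\emptyset)=\emptyset$. Suppose that $\Lambda^-$, $\approx$, and the function $f^-(t)=f(t)\cap\Lambda^-$ belong to $N$. Let $r:\Lambda'\to\Lambda^-\cup\{X\}$, and let $\varepsilon$ be a partial function from $\Lambda'$ to $\kappa$.*

*Then there is a section $(f',\approx')$ on $T_{\alpha+1}$ with coordinates $\Lambda'$ such that:*

*(a) ${\approx}\subseteq{\approx'}$, and $f'(t)=r^{-1}[f(t)]$ for all $t\in T_\alpha$;*

*(b) $f'(\langle(U_\alpha,u)\rangle)=\{x:\varepsilon(x)=u\}$ for $U_\alpha$-almost all $u$.*

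*Proof.* There is $E:i(\Lambda^-)\to\Lambda^-$ in $N$ with $E(i(x))=x$ for all $x\in\Lambda^-$. To obtain it, choose functions $h_x$ with $[h_x]_{U_\alpha}=x$. Evaluate the entries of $i(\langle h_x:x\in\Lambda^-\rangle)$ at $\kappa$, and replace any value outside $\Lambda^-$ by a fixed member.

Fix $t\in T_\alpha$. In $N$, consider the tree of $i(\vec U)$ started at $y(t)\cup\{\kappa\}$. Call a move *low* if its measure is on a cardinal at most $\kappa$. For a node $s$, let $s^{\rm low}$ be its subsequence of low steps. By coherence, $t^\frown s^{\rm low}\in T_\alpha$.

Let $g_t(s)$ be the set of $x\in i(\Lambda')$ for which at least one of the following holds:

* $i(r)(x)\ne i(X)$ and $E(i(r)(x))\in f^-(t^\frown s^{\rm low})$;
* $i(r)(x)=i(X)$ and $X\in f(t)$;
* $i(\varepsilon)(x)=\kappa$.

The second clause uses only one truth value about $f$, so $g_t\in N$. Relate $s$ and $s'$ if they have the same stem and $t^\frown s^{\rm low}\approx t^\frown s'^{\rm low}$. This makes $g_t$ a section in $N$. For low moves the axioms come from $(f^-,\approx)$, and the other moves leave $s^{\rm low}$ unchanged.

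Let $F(t)$ be the value at the root that (7) assigns to $g_t$ in $N$. By (2), $F(t)\in I^{y(t)}$. If $t\approx t'$, then (S2) shows that $g_t$ and $g_{t'}$ have equal values along every path. So $F(t)=F(t')$.

Let $W$ be a move of $T_\alpha$ at $t$. By (S1) for the coordinate $X$, for $W$-almost all $p$ we have
$$g_{t^\frown(W,p)}(s)=g_t((W,p)^\frown s)\quad\text{for all }s.$$
Lemma 7.1 in $N$ therefore gives $F(t)=[p\mapsto F(t^\frown(W,p))]_W$. This equation also holds in $V$, since $N$ is closed under $\kappa$-sequences.

The only remaining move at a node of $T_\alpha$ is $U_\alpha$. Extend $F$ along these moves and beyond by the recursion in Lemma 4.3. We obtain a harmonic function on $T_{\alpha+1}$. Let $(f',\approx')$ be the section given by its trace on $\Lambda'$.

For $t\in T_\alpha$, we have $f'(t)=i^{-1}[g_t(\emptyset)]=r^{-1}[f(t)]$, because $\kappa\notin\operatorname{ran}i$. This proves (a). By (3) and $f(\emptyset)=\emptyset$,
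$$[u\mapsto f'(\langle(U_\alpha,u)\rangle)]_{U_\alpha}=g_\emptyset(\emptyset)=\{x:i(\varepsilon)(x)=\kappa\},$$
which proves (b). ∎

### Construction of $z$

Assume the hypotheses of Theorem D(2). Put $\Theta=\kappa^{++}$, and let $i_\alpha:V\to N_\alpha$ be the ultrapower by $U_\alpha$.

For each $\alpha<\Theta$ we choose a partial function $X_\alpha$ from $\alpha$ to $\kappa$, with $X_\alpha\in N_{\alpha+1}$. It is empty unless $\operatorname{cf}(\alpha)=\kappa^+$. When $\operatorname{cf}(\alpha)=\kappa^+$, we require:

* **(X1)** $|X_\alpha\restriction\beta|\le\kappa$ for all $\beta<\alpha$.
* **(X2)** If $S,Z\subseteq\alpha\times\kappa$ belong to $N_\alpha$ and $\operatorname{dom}Z=\alpha$, then $X_\alpha\cap Z\ne S\cap Z$.

Such a function exists. By GCH, in $N_{\alpha+1}$ the ordinal $\alpha$ has cofinality $\kappa^+$ and there are only $\kappa^+$ relevant pairs $(S,Z)$. Treat them along an increasing cofinal sequence of ordinals $\beta<\alpha$. At each step choose $u$ with $(\beta,u)\in Z$, and put $(\beta,u)$ into $X_\alpha$ exactly when it is not in $S$.

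For $\alpha\le\Theta$, let $\Lambda_\alpha^-$ consist of all partial functions from $\alpha$ to $\kappa$ of size at most $\kappa$, together with the $X_\beta$ for $\beta<\alpha$. Put $\Lambda_\alpha=\Lambda^-_\alpha\cup\{X_\alpha\}$, where $X_\Theta=\emptyset$. By (X1), restriction maps $\Lambda_\alpha$ into $\Lambda_\beta$ for $\beta<\alpha$.

We recursively build sections $(f_\alpha,\approx_\alpha)$ on $T_\alpha$ with coordinates $\Lambda_\alpha$. We require that $f_\alpha(\emptyset)=\emptyset$, that the relations $\approx_\alpha$ increase, and that for $\beta<\alpha$,
$$x\in f_\alpha(t)\iff x\restriction\beta\in f_\beta(t)\qquad(t\in T_\beta,\ x\in\Lambda_\alpha),\tag{8}$$
$$f_\alpha(\langle(U_\beta,u)\rangle)=\{x\in\Lambda_\alpha:x(\beta)=u\}\quad\text{for }U_\beta\text{-almost all }u.\tag{9}$$
We also maintain
$$\langle X_\beta,f_{\beta+1},\approx_{\beta+1}\ :\beta<\alpha\rangle\in N_\alpha\qquad(\alpha<\Theta).\tag{10}$$

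The tree $T_0$ has only a root. At a limit $\alpha$, we have $T_\alpha=\bigcup_{\beta<\alpha}T_\beta$. Define $f_\alpha$ by (8), and take the union of the relations. Each instance of (S1)–(S3) concerns nodes of a single $T_\beta$, so the result is a section.

At the step from $\alpha$ to $\alpha+1$, (10) implies that $\Lambda_\alpha^-$, $\approx_\alpha$, and the restriction of $f_\alpha$ to the coordinates $\Lambda_\alpha^-$ belong to $N_\alpha$. They have rank below $i_\alpha(\kappa)$, and $N_\alpha$ agrees with $\operatorname{Ult}(N_{\alpha+1},U_\alpha)$ below that rank. The whole section $(f_\alpha,\approx_\alpha)$ belongs to $N_{\alpha+1}$.

So we may apply Lemma 7.2 inside $N_{\alpha+1}$, to the sequence cut at $(\kappa,\alpha+1)$, with $r(x)=x\restriction\alpha$ and $\varepsilon(x)=x(\alpha)$. Being a section, and the conclusions of that lemma, are absolute to $V$, because $N_{\alpha+1}$ contains the relevant measures and is closed under $\kappa$-sequences.

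To secure (10), fix a well-order $\lhd$ of $V_\kappa$. Always choose $X_\alpha$, and then $(f_{\alpha+1},\approx_{\alpha+1})$, least in $i_{\alpha+1}(\lhd)$. From $\langle U_\beta:\beta<\alpha\rangle$, the model $N_\alpha$ computes all the well-orders $i_\beta(\lhd)$, $\beta<\alpha$, and their fields. It can therefore repeat the earlier choices. If $\alpha$ is a successor, the last choice was made in $N_\alpha$ itself. This proves (10) and completes the recursion.

Let $F$ be the harmonic function that Lemma 7.1 assigns to $f_\Theta$, and put $z=F(\emptyset)\in I$.

### Failure of choice

Every path from $\emptyset$ in $N_\beta$ can also be made from the stem $\{\kappa\}$. So (2) gives
$$I=(I^{\{\kappa\}})^{N_\beta}\subseteq(I^\emptyset)^{N_\beta}.$$
By Łoś's theorem, $z=[h]_{U_\beta}$ for some $h:\kappa\to I$. Every model of the system is closed under $\kappa$-sequences, so $h\in I$.

Suppose $I\models\mathrm{AC}$. Fix a well-order in $I$ of a sufficiently large rank initial segment of $I$. For $\beta<\Theta$, let $h_\beta$ be the least function on $\kappa$ with $[h_\beta]_{U_\beta}=z$. The model $N_\alpha$ contains $z$, the well-order and $\langle U_\beta:\beta<\alpha\rangle$, and it computes these equivalence classes correctly. Hence
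$$\langle h_\beta:\beta<\alpha\rangle\in N_\alpha\quad\text{for every }\alpha<\Theta.\tag{11}$$

Define
$$Z=\{(\beta,u)\in\Theta\times\kappa:\ \forall x\in\Lambda_\Theta\ \ (j^{\{u\}}(x)\in h_\beta(u)\iff x(\beta)=u)\}.$$
For $U_\beta$-almost all $u$, we have $h_\beta(u)=F(\langle(U_\beta,u)\rangle)$. By (9), it follows that $\operatorname{dom}Z=\Theta$. By $(*)$, choose $\alpha$ of cofinality $\kappa^+$ with $Z'=Z\cap(\alpha\times\kappa)\in N_\alpha$. Put
$$S=\{(\beta,u)\in\alpha\times\kappa: j^{\{u\}}(X_\alpha)\in h_\beta(u)\}.$$

Each $M^{\{u\}}$ is contained in $N_\alpha$, since $U_\alpha$ is a move at $\{u\}$. By closure under $\kappa$-sequences, $\langle j^{\{u\}}(X_\alpha):u<\kappa\rangle\in N_\alpha$. With (11), this gives $S\in N_\alpha$.

But the definition of $Z$ gives $S\cap Z'=X_\alpha\cap Z'$, contrary to (X2). Hence AC fails in $I$.

### The hypotheses hold in the canonical model

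Take Mitchell's inner model for $o(\kappa)=\kappa^{++}$ [15] in its fine-structural form $L[E]$, indexed as in [16]. All its extenders are measures, its total measures form a coherent sequence, and it satisfies GCH.

We use condensation [16, Theorem 5.1]. Suppose $\mathcal H$ embeds elementarily into a sound level $\mathcal M$, with critical point $\alpha=\rho_\omega(\mathcal H)$. Then $\mathcal H$ is an initial segment either of $\mathcal M$ or of its ultrapower by an extender indexed at $\alpha$.

Given $Z\subseteq\Theta\times\kappa$, take a level $\mathcal M$ containing $Z$ and $\Theta$, with $\rho_\omega(\mathcal M)=\Theta$. Choose $\alpha>\kappa^+$ of cofinality $\kappa^+$ such that the elementary hull of $\alpha\cup\{Z\}$ meets $\Theta$ in $\alpha$. Its collapse $\mathcal H$ contains $Z\cap(\alpha\times\kappa)$, and $\alpha=(\kappa^{++})^{\mathcal H}=\rho_\omega(\mathcal H)$. The total measures on $\kappa$ indexed below $\alpha$ are exactly the $U_\beta$ with $\beta<\alpha$.

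Suppose first that $\mathcal H$ is an initial segment of $\mathcal M$. It ends before the index of $U_\alpha$, because the level at that index projects to $\kappa^+$. So $\mathcal H\in N_\alpha$ by coherence.

Otherwise $\alpha$ indexes a measure. The largest cardinal of that level is $\kappa^+$, so this is a total measure on $\kappa$, namely $U_\alpha$. Again $\mathcal H\in N_\alpha$. This proves $(*)$.

Finally, if choice fails in the intersection of some Radin system, then part (1) gives a $\nu$ with $o(\nu)\ge\nu^{++}$. A coherent sequence is increasing in the Mitchell order, so the equiconsistency follows. ∎
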